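# Strong Equivalence for Higher-Order Logic Programs: One Context, Arbitrary Universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambidis, Chatziagapis, Kostopoulos and Rondogiannis recently proved that two higher-order logic programs are strongly equivalent exactly when they have the same higher-order here-and-there models. Their language has only a Boolean base type, and their separating contexts depend on a countermodel and have non-elementary size. We show that one context of polynomial size, determined by the signature alone, separates all inequivalent programs. We also extend the characterization to individuals over an arbitrary universe and to arbitrary formulas, including nested implications. Over infinite universes, the extension holds with programs as contexts if relations are continuous. It holds for monotonic relations if contexts may use universal quantification. With monotonic relations and programs as contexts, the characterization is false from order two on. In that case we determine strong equivalence at order two and construct a single separating context for signatures of any order.

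## 1 Introduction

Equilibrium logic (Pearce 1996) describes answer sets as minimal models in the logic of here-and-there (HT). Lifschitz et al. (2001) used it to prove that two propositional programs are interchangeable in every context iff they have the same HT models. The result was later extended to first-order formulas (Lifschitz et al. 2007; Ferraris et al. 2011).

Answer sets for higher-order programs were introduced by Bogaerts et al. (2024). Charalambidis et al. (2026) then gave the higher-order language HOL an equilibrium semantics and proved that strong equivalence is again equality of models. Their proof writes a countermodel into the context, using a predicate constant for every element of the relevant semantic domains. The size of these contexts is therefore not bounded by any fixed tower of exponentials. The method also needs finite domains, which HOL has because it lacks individuals. The authors list individuals and nested implications as directions for further work.

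This paper treats both extensions and strengthens the theorem for HOL itself. The contributions are as follows.

- **Uniform definability.** One fixed program provides expressions for all elements of a semantic domain, even an uncountable one (Theorem 1).
- **Strong equivalence.** For arbitrary higher-order theories over any universe, we characterize strong equivalence by models and show that it is ordinary equivalence in a single context. This context is computable from the signature in polynomial time and does not raise its order (Theorem 2). It uses fresh constants, which cannot be avoided even in HOL (Proposition 1).
- **The exact range of the original statement.** Suppose that individuals are added to HOL and nothing else is changed. Then strong equivalence is equality of models for all programs of order $k$ iff the universe is finite or $k=1$. At order two it is always equality of *continuous* models (Theorem 3). A single context suffices for signatures of every order (Theorem 4).

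Several ingredients are borrowed. The monotonic semantics, its two-valued projection, and the use of a Boolean argument to supply the intermediate truth value come from Charalambidis et al. (2026). Contexts that leave just two candidate models go back to Lifschitz et al. (2001). Representing a countermodel by fresh predicates is familiar from the first-order case, for which we claim no novelty. We also use saturation (Eiter and Gottlob 1995) and the definition of compact elements by induction on types (Plotkin 1977). Continuity and compact elements were used for positive higher-order programs by Wadge (1991) and Charalambidis et al. (2013).

## 2 HOL$_\iota$: A Higher-Order Language with Individuals

We take types and orders from Charalambidis et al. (2025).

**Definition 1.** *Types* $\rho$ and *predicate types* $\pi$ are given by $\rho::=\iota\mid\pi$ and $\pi::=o\mid\rho\to\pi$. Every predicate type has the form $\rho_1\to\cdots\to\rho_n\to o$ with $n\ge0$, and the $\rho_j$ are its *argument types*. The *order* of $\iota$ is $0$. The order of a predicate type is one more than the largest order of its argument types, and is $1$ if there are none.

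**Definition 2.** *Expressions* are built from variables, predicate constants, individual constants and function symbols by well-typed application. If $E,E'$ have type $\iota$, then $E\approx E'$ is an expression of type $o$. An *atom* is an expression of type $o$. *Formulas* are built from atoms and $\bot$ using $\wedge,\vee,\to$ and quantifiers over all types. We write ${\sim}\varphi$ for $\varphi\to\bot$. A *theory* is a set of formulas.

A *rule* is an implication written $\mathsf p\,X_1\cdots X_n\leftarrow L_1,\dots,L_m$, where $\mathsf p$ is a predicate constant, the $X_j$ are distinct variables, and the $L_j$ are atoms or negated atoms. A *program* is a finite set of rules.

The programs that do not involve $\iota$ are those of HOL. A *signature* $\Sigma$ is a finite set of predicate constants, and its order is the largest order of their types. A theory is *over* $\Sigma$ if all its predicate constants lie in $\Sigma$. The types of its variables are unrestricted.

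## 3 Equilibrium Semantics for HOL$_\iota$ Theories

Fix a non-empty *universe* $D$ with an interpretation of the individual constants and function symbols, for example a Herbrand universe. The symbol $\approx$ denotes identity. The truth values are $F<T^*<T$. The *justification ordering* $\preceq$ on them has $T^*\prec T$ as its only strict pair.

**Definition 3.** Let $[\![\iota]\!]=D$, ordered by equality, and $[\![o]\!]=\{F,T^*,T\}$, ordered by $\preceq$. In the *monotonic semantics*, $[\![\rho\to\pi]\!]$ consists of the $\preceq$-monotonic functions from $[\![\rho]\!]$ to $[\![\pi]\!]$. In the *continuous semantics*, it consists of those that also preserve suprema of directed sets. Functions are ordered pointwise.

If $D$ is finite, the two semantics coincide. On HOL, both are the semantics of Charalambidis et al. (2026). Statements apply to both unless we say otherwise.

An *interpretation* assigns values to the predicate constants, and a *state* assigns values to the variables. Expressions are evaluated by application, and $\bot$ has value $F$. Conjunction and $\forall$ are $\le$-minima, while disjunction and $\exists$ are $\le$-maxima. The value of $a\to b$ is $T$ if $a\le b$, and $b$ otherwise. A *model* of a theory gives each of its formulas the value $T$ in every state.

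**Definition 4.** Individuals, $F$ and $T$ are *total*. A function is total if it maps total elements to total elements, and an interpretation is total if all its values are. An *equilibrium model* is a total, $\preceq$-minimal model. Theories $\Gamma_1,\Gamma_2$ are *strongly equivalent* if $\Gamma_1\cup\Delta$ and $\Gamma_2\cup\Delta$ have the same equilibrium models for every theory $\Delta$.

We regard an element $d$ of predicate type as a function of a tuple $\bar x$ and put $H(d)=\{\bar x:d\,\bar x=T\}$. In the monotonic semantics, a set is called *open* if it is upward closed. In the continuous semantics, it must in addition meet every directed set whose supremum it contains. The *classical* domains are $B_\iota=D$, $B_o=\{\mathit{false},\mathit{true}\}$ and the full function spaces $B_{\rho\to\pi}$.

**Lemma 1.** *There are surjections $d\mapsto|d|$ from $[\![\rho]\!]$ to $B_\rho$ that fix individuals, send $F$ to false and $T^*,T$ to true, and satisfy $|f\,d|=|f|\,|d|$. Comparable elements have the same image. For $b\in B_\pi$, the map $H$ is an order isomorphism from the fibre $\{d:|d|=b\}$ onto the open subsets of $\{\bar x:b\,|\bar x|=\mathit{true}\}$.*

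Each fibre is therefore a complete lattice, with a least element $b^\bot$ and a greatest element $b^\top$. The element $b^\top$ takes only the values $F$ and $T$, so it is total. We write $d^\top$ for $|d|^\top$, and say that $d$ lies *over* $|d|$. This notation extends to tuples, states and interpretations.

In the monotonic semantics, every element is called *basic*. In the continuous semantics, individuals are basic, and $d$ is basic if $H(d)={\uparrow}\bar k_1\cup\dots\cup{\uparrow}\bar k_r$ for some $r\ge0$ and tuples $\bar k_j$ of basic elements. Here ${\uparrow}\bar k=\{\bar x:\bar k\preceq\bar x\}$.

**Lemma 2.** *If $\bar k$ is basic, then ${\uparrow}\bar k$ is open. If $d\,\bar x=T$, then $d\,\bar k=T$ for some basic $\bar k\preceq\bar x$.*

**Definition 5.** A model $\mathcal I$ of $\Gamma$ is *extendable* if $\mathcal I\preceq\mathcal K$ for some total model $\mathcal K$ of $\Gamma$. A theory is *headed* if every atom occurring outside all antecedents of implications is an equality or begins with a predicate constant.

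Programs and first-order theories are headed. So are rules with disjunctions of such atoms as heads and arbitrary formulas as bodies.

**Lemma 3.**

1. *Values of expressions and rule bodies are $\preceq$-monotonic in the interpretation and the state. In the continuous semantics, they are continuous in the state. If a formula has value $v$ under $\mathcal I,s$, its classical value under $|\mathcal I|,|s|$ is $|v|$.*
2. *If $\mathcal I$ is a model of a headed theory, so is $\mathcal I^\top$. Hence all models of such a theory are extendable.*
3. *A program has a least model over each of its classical models, and no model over any other classical interpretation. Its equilibrium models are the total ones among these least models.*

**Example 1.** The models of $\{{\sim}{\sim}\mathsf p,\ \forall R\,(\mathsf p\to R\vee{\sim}R)\}$ are the interpretations with $\mathsf p=T^*$. None is total, so this theory is strongly equivalent to $\{\bot\}$. Thus, for arbitrary formulas, only extendable models can matter. □

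## 4 A Uniform Definability Theorem

Uncountably many elements cannot each have their own program. Instead, we give them classical *names* and let a fixed program decode the names.

Define lists of types by $\mathrm{name}(\iota)=(\iota)$ and, for $\pi=\rho_1\to\cdots\to\rho_n\to o$,

$$\mathrm{name}(\pi)=\big(\pi,\ \ \mathrm{name}(\rho_1)\to\cdots\to\mathrm{name}(\rho_n)\to o\big).$$

A list in argument position stands for consecutive arguments. Both members of $\mathrm{name}(\pi)$ have the order of $\pi$, and their length is at most quadratic in that of $\pi$.

There is a surjection $\nu$ from the classical elements of $\mathrm{name}(\rho)$ onto $[\![\rho]\!]$. For $\iota$, take the identity. For $\pi$, induction and Lemma 1 show that

$$d\mapsto\big(|d|,\{\bar c:d\,\nu(\bar c)=T\}\big)$$

is injective, and we take a left inverse. For three-valued $a$, put $\nu(a)=\nu(|a|)$. Below, $C,C',C_j$ are lists of variables for names.

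**Guards.** Consider a condition on the classical values of variables $\bar Z$. The *guard* $\langle\text{condition}\rangle$ abbreviates the literal ${\sim}\mathsf g\,\bar Z$. Each guard has its own fresh constants $\mathsf g,\mathsf g'$ and is accompanied by the rules

$$\mathsf g\,\bar Z\leftarrow{\sim}\mathsf g'\,\bar Z,\qquad \mathsf g'\,\bar Z\leftarrow{\sim}\mathsf g\,\bar Z.$$

**The condition is not part of the program.** It only specifies which of the possible choices we shall examine. The *standard value* of $\mathsf g'$ is $T$ where the condition holds and $F$ elsewhere, and that of $\mathsf g$ is the complement. In the fibre of these values, the guard is $T$ where the condition holds and $F$ elsewhere. Moreover, the standard values are the only ones in that fibre that satisfy the two rules.

**The library.** Let $\mathcal A$ be a finite set of predicate types that contains the predicate argument types of its members. For $\pi\in\mathcal A$, introduce constants

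$$\mathsf{val}_\pi:o\to\mathrm{name}(\pi)\to\pi,\qquad \mathsf{le}_\pi:o\to\mathrm{name}(\pi)\to\pi\to o.$$

Read $\mathsf{val}_\iota\,W\,C$ as $C$, and $\mathsf{le}_\iota\,W\,C\,X$ as $C\approx X$. For argument types $\rho_1,\dots,\rho_n$, write $\mathsf{val}(W,\bar C)$ for the sequence of arguments $(\mathsf{val}_{\rho_j}W\,C_j)$, and $\mathsf{le}(W,\bar C,\bar X)$ for the conjunction of the atoms $\mathsf{le}_{\rho_j}W\,C_j\,X_j$. For the continuous semantics, the library is the following program.

$$
\begin{array}{ll}
(\mathrm V1)&\mathsf{val}_\pi\,W\,C\,\bar X\leftarrow\langle\nu(C)\,\bar X\ne F\rangle,\ W\\
(\mathrm V2)&\mathsf{val}_\pi\,W\,C\,\bar X\leftarrow\langle W\ne F,\ \nu(C)\,\nu(\bar C)=T\rangle,\ \mathsf{le}(W,\bar C,\bar X)\\
(\mathrm L1)&\mathsf{le}_\pi\,W\,C\,X\leftarrow\langle|\nu(C)|=|X|\rangle,\ W\\
(\mathrm L2)&\mathsf{le}_\pi\,W\,C\,X\leftarrow\langle W\ne F,\ \nu(C)=|X|^\bot\rangle\\
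(\mathrm L3)&\mathsf{le}_\pi\,W\,C\,X\leftarrow\langle\mathrm{step}(C,C',\bar C)\rangle,\ \mathsf{le}_\pi\,W\,C'\,X,\ X\,\mathsf{val}(W,\bar C)
\end{array}
$$

The condition $\mathrm{step}$ says that $\nu(C),\nu(C'),\nu(\bar C)$ are basic, $|\nu(C)|=|\nu(C')|$, and $H(\nu(C))=H(\nu(C'))\cup{\uparrow}\nu(\bar C)$.

For the monotonic semantics, replace (L2) and (L3) by

$$(\mathrm L\forall)\quad\mathsf{le}_\pi\,W\,C\,X\leftarrow\langle W\ne F,\ |\nu(C)|=|X|\rangle\wedge\forall\bar C\,\big(\langle\nu(C)\,\nu(\bar C)=T\rangle\to X\,\mathsf{val}(W,\bar C)\big).$$

The *standard values* of the library constants are

$$
\mathsf{val}_\pi\,w\,a=\begin{cases}\lambda\bar x.F&w=F\\ \nu(a)&w=T^*\\ \nu(a)^\top&w=T\end{cases}
$$

and

$$
\mathsf{le}_\pi\,w\,a\,x=\begin{cases}F&\text{if }w=F\text{ or }|\nu(a)|\ne|x|,\\ T&\text{otherwise, if }w=T\text{ or }\nu(a)\text{ is basic and }\nu(a)\preceq x,\\ T^*&\text{in the remaining case.}\end{cases}
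$$

**Theorem 1.** *The standard values are total and form the least model of the library in their fibre. In particular, the library has an equilibrium model in which, for each $\pi\in\mathcal A$, the element $\mathsf{val}_\pi\,T^*\,a$ ranges over all of $[\![\pi]\!]$ as $a$ varies.*

## 5 The Strong Equivalence Theorem

Given $\Sigma$, let $\mathcal A$ consist of the predicate types obtained from the types of $\Sigma$ by passing to an argument type one or more times. The context $\mathsf U_\Sigma$ contains the library for the continuous semantics, the rule (U0) for a fresh constant $\mathsf u:o$, and the rules (U1)–(U3) for each $\mathsf p\in\Sigma$.

$$
\begin{array}{ll}
(\mathrm U0)&\mathsf u\leftarrow\langle\mathcal I=\mathcal K\rangle\\
(\mathrm U1)&\mathsf p\,\bar X\leftarrow\langle\mathcal I(\mathsf p)\,\nu(\bar C)=T\rangle,\ \mathsf{le}(\mathsf p\,\bar X,\bar C,\bar X)\\
(\mathrm U2)&\mathsf p\,\bar X\leftarrow\langle\mathcal K(\mathsf p)\,\nu(\bar C)=T\rangle,\ \mathsf u,\ \mathsf{le}(\mathsf p\,\bar X,\bar C,\bar X)\\
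(\mathrm U3)&\mathsf u\leftarrow\langle\mathcal I(\mathsf p)\,\nu(\bar C)=T^*\rangle,\ \mathsf p\,\mathsf{val}(\mathsf u,\bar C)
\end{array}
$$

The context $\mathsf U^\forall_\Sigma$ is the same, but with the library for the monotonic semantics. Here $\mathcal I\preceq\mathcal K$ are interpretations of $\Sigma$, with $\mathcal K$ total. They appear only in the conditions of guards, so the contexts depend on neither of them, nor on $D$.

Informally, (U1) asserts $\mathcal I$. Rule (U3) derives $\mathsf u$ as soon as anything beyond $\mathcal I$ holds, and (U2) then asserts $\mathcal K$. In (U1) and (U2), the head is passed as the first argument of $\mathsf{le}$. Such a rule has to justify its head only when the head is $T^*$, and this is precisely the value at which the library decodes names exactly.

Extend $\mathcal K$ to $\mathcal K^+$ by giving $\mathsf u$ the value $T$, the library and guard constants their standard values, and all other constants the constant value $F$. Extend $\mathcal I$ to $\mathcal I^+$ in the same way, but with $\mathsf u=T^*$. Let $\mathsf U$ be $\mathsf U_\Sigma$ in the continuous semantics and $\mathsf U^\forall_\Sigma$ in the monotonic semantics.

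**Lemma 4.** *The models $\mathcal J\preceq\mathcal K^+$ of $\mathsf U$ are exactly $\mathcal K^+$ and, if $\mathcal I\ne\mathcal K$, also $\mathcal I^+$.*

**Theorem 2.** *For every universe, in either semantics, the following are equivalent for theories $\Gamma_1,\Gamma_2$ over $\Sigma$.*

1. *$\Gamma_1$ and $\Gamma_2$ are strongly equivalent.*
2. *$\Gamma_1\cup\mathsf U$ and $\Gamma_2\cup\mathsf U$ have the same equilibrium models.*
3. *$\Gamma_1$ and $\Gamma_2$ have the same extendable models.*

*For headed theories, and in particular for programs, (3) says that they have the same models. The context $\mathsf U_\Sigma$ is a program with $15|\mathcal A|+9|\Sigma|+3$ rules. Both contexts are computable from $\Sigma$ in polynomial time, and the order of their constants is at most that of $\Sigma$.*

If $\Sigma$ does not involve $\iota$, then $\mathsf U_\Sigma$ is a HOL program. Taking $D$ finite thus recovers the theorem of Charalambidis et al. (2026), with all their contexts replaced by one. Since $\mathsf U$ is independent of $D$, Theorem 2 also holds when models are taken over any class of universes.

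In the propositional theorem, the separating context needs no new atoms. This feature is lost at higher types.

**Proposition 1.** *Let $\mathsf w:o$ and $\mathsf q:(o\to o)\to o$. The HOL programs*

$$\mathsf P_1=\{\mathsf w\leftarrow{\sim}\mathsf w;\ \ \mathsf q\,R\leftarrow R\,\mathsf w\},\qquad\mathsf P_2=\{\mathsf w\leftarrow{\sim}\mathsf w;\ \ \mathsf q\,R\leftarrow R\,X,\,X\}$$

*are not strongly equivalent, but no HOL program over $\{\mathsf w,\mathsf q\}$ separates them.*

## 6 Is Monotonicity Enough over Infinite Universes?

The most direct way to add individuals to HOL keeps monotonic relations and allows only programs as contexts. Theorem 2 covers this setting when $D$ is finite. For infinite $D$, it uses the quantifier in (L∀). We now show that this quantifier is needed.

For programs $\mathsf P_1,\mathsf P_2$ over $\Sigma$, consider three statements.

- **(M)** They have the same models in the monotonic semantics.
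- **(S)** For every *program* $\mathsf P$, the programs $\mathsf P_1\cup\mathsf P$ and $\mathsf P_2\cup\mathsf P$ have the same equilibrium models in the monotonic semantics.
- **(C)** They have the same models in the continuous semantics.

**Theorem 3.** *Always (M) ⇒ (S) ⇒ (C). Moreover:*

1. *If $D$ is finite or $\Sigma$ has order one, the three statements are equivalent.*
2. *If $\Sigma$ has order at most two, then (S) ⇔ (C), and it suffices to take $\mathsf P=\mathsf U_\Sigma$ in (S).*
3. *For every infinite $D$, (S) ⇒ (M) fails at order two, and (C) ⇒ (S) fails at order three.*

Both failures come from the relation $\mathit{all}(R)=\min_{y\in D}R(y)$. It is monotonic and total, but it is not continuous when $D$ is infinite.

**Example 2.** Let $D$ be infinite and $\mathsf p:(\iota\to o)\to o$. Let $\mathsf P_1$ be

$$\mathsf q\,Y\leftarrow\ ;\qquad\mathsf f\,X\,Y\leftarrow{\sim}(X\approx Y);\qquad\mathsf f\,X\,Y\leftarrow{\sim}\mathsf f\,X\,Y;\qquad\mathsf r\leftarrow\mathsf p\,(\mathsf f\,X).$$

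Let $\mathsf P_2$ add the rule $\mathsf r\leftarrow\mathsf p\,\mathsf q$.

In a model of $\mathsf P_1$, the relation $\mathsf q$ is constantly $T$. Each $\mathsf f\,x$ lies in the fibre of $\mathsf q$ and is $T$ outside $\{x\}$. In particular, $\mathsf p\,\mathsf q\ne F$ implies $\mathsf r\ne F$.

Suppose that the model is continuous and $\mathsf p\,\mathsf q=T$. By Lemma 2, $\mathsf p\,k=T$ for some $k\preceq\mathsf q$ with $H(k)$ finite. For $x\notin H(k)$ we have $k\preceq\mathsf f\,x$, so $\mathsf r=T$. Hence (C) holds.

On the other hand, setting $\mathsf f\,x\,x=T^*$ for all $x$, $\mathsf p=\mathit{all}$ and $\mathsf r=T^*$ gives a monotonic model of $\mathsf P_1$ that violates $\mathsf P_2$. Hence (M) fails. □

**Example 3.** Let $D$ be infinite, $W:o$ and $R:(\iota\to o)\to o$. Let $\mathsf P_1$ be

$$
\begin{array}{lll}
\mathsf q\,Y\leftarrow\ ;&\mathsf f\,W\,X\,Y\leftarrow{\sim}(X\approx Y);&\mathsf r\,W\,R\leftarrow R\,(\mathsf f\,W\,X);\\
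\mathsf f\,W\,X\,Y\leftarrow W;&\mathsf f\,W\,X\,Y\leftarrow{\sim}W.
\end{array}
$$

Let $\mathsf P_2$ add $\mathsf r\,W\,R\leftarrow R\,\mathsf q$. The argument of Example 2, with $R$ in place of $\mathsf p$, proves (C).

In the monotonic semantics, let $\mathsf q$ be constantly $T$. Let $\mathsf f\,w\,x\,y$ be $T^*$ if $w=T^*$ and $x=y$, and $T$ otherwise. Put $\mathsf r\,w\,R=\max_xR(\mathsf f\,w\,x)$. This is the least model of $\mathsf P_1$ in its fibre. It is total, because $\mathsf f\,w\,x=\mathsf q$ for $w\in\{F,T\}$. It violates $\mathsf P_2$ at $w=T^*$, $R=\mathit{all}$. Hence (S) fails for the empty context. □

Although neither set of models captures (S) in general, a single context still does.

**Theorem 4.** *For every $\Sigma$ there is a program $\mathsf U'_\Sigma$ with the following property. For every infinite universe and all programs $\mathsf P_1,\mathsf P_2$ over $\Sigma$, statement (S) holds iff $\mathsf P_1\cup\mathsf U'_\Sigma$ and $\mathsf P_2\cup\mathsf U'_\Sigma$ have the same equilibrium models in the monotonic semantics.*

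The proof reduces an arbitrary context to an infinitary normal form that involves only subtypes of the types of $\Sigma$. The program $\mathsf U'_\Sigma$ interprets these normal forms and may have higher order than $\Sigma$.

One question remains open: we have no description of (S) as equality of a natural class of models when $D$ is infinite and the order is at least three. Theorem 3 excludes the two evident candidates. By Theorem 2, the difficulty disappears with continuous relations or with universal quantification in contexts.

## References

- Berger, U. and Schwichtenberg, H. 1991. An inverse of the evaluation functional for typed λ-calculus. *LICS*.
- Bogaerts, B., Charalambidis, A., Chatziagapis, G., Kostopoulos, B., Pollaci, S. and Rondogiannis, P. 2024. The stable model semantics for higher-order logic programming. *TPLP* 24.
- Charalambidis, A., Chatziagapis, G., Kostopoulos, B. and Rondogiannis, P. 2026. Equilibrium semantics and strong equivalence for higher-order logic programs. arXiv:2606.02387.
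- Charalambidis, A., Handjopoulos, K., Rondogiannis, P. and Wadge, W. W. 2013. Extensional higher-order logic programming. *ACM TOCL* 14.
- Charalambidis, A., Kostopoulos, B., Nomikos, C. and Rondogiannis, P. 2025. The power of negation in higher-order Datalog. arXiv:2507.20251.
- Eiter, T. and Gottlob, G. 1995. On the computational cost of disjunctive logic programming: propositional case. *Annals of Mathematics and Artificial Intelligence* 15.
- Ferraris, P., Lee, J. and Lifschitz, V. 2011. Stable models and circumscription. *Artificial Intelligence* 175.
- Jung, A. and Tiuryn, J. 1993. A new characterization of lambda definability. *TLCA*.
- Lifschitz, V., Pearce, D. and Valverde, A. 2001. Strongly equivalent logic programs. *ACM TOCL* 2.
- Lifschitz, V., Pearce, D. and Valverde, A. 2007. A characterization of strong equivalence for logic programs with variables. *LPNMR*.
- Pearce, D. 1996. A new logical characterisation of stable models and answer sets. *NMELP*.
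- Plotkin, G. D. 1977. LCF considered as a programming language. *Theoretical Computer Science* 5.
- Wadge, W. W. 1991. Higher-order Horn logic programming. *ILPS*.

## Appendix A. Proofs of Section 3

**Proof of Lemma 1.** We use induction on types. The fibres of $\iota$ are singletons. Assume the lemma for the argument types of $\pi$. Monotonicity or continuity in each argument is equivalent to the same property for the function on tuples.

We have $\bar x\preceq\bar x^\top$, and $F$ is comparable only to itself. So whether $d\,\bar x=F$ depends only on $|\bar x|$, and $|d|\,|\bar x|=|d\,\bar x|$ defines $|d|$. This definition gives the equation for application, and comparable elements have the same image.

A directed set of tuples lies in one fibre, together with its supremum. Consider a function that is different from $F$ exactly on $S_b=\{\bar x:b\,|\bar x|=\mathit{true}\}$. It belongs to $[\![\pi]\!]$ iff the set where it is $T$ is open. For two such functions, $\preceq$ is inclusion of these sets. The empty set is open, so every fibre is non-empty. Finally, $S_b$ is open and unions of open sets are open, so fibres are complete lattices with pointwise suprema. ∎

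**Proof of Lemma 2.** Only the continuous case needs an argument. We show by induction on types that ${\uparrow}k$ is open for basic $k$, and that every element is the directed supremum of the basic elements below it. Both claims are trivial for $\iota$, and both pass to tuples.

Assume them for the argument types of $\pi$. Then $H(d)$ is the union of the sets ${\uparrow}\bar k$ with $\bar k\in H(d)$ basic, which gives the second assertion of the lemma. Taking finite subunions expresses $d$ as a directed supremum of basic elements.

If a basic $d$ is below the supremum of a directed set, each of its finitely many generators lies in $H(e)$ for some member $e$ of that set. By directedness, one member contains them all, and is therefore above $d$. So ${\uparrow}d$ is open. ∎

**Proof of Lemma 3.** (1) Application and binary minimum are monotonic, and in the continuous semantics they are continuous. Negation is constant on fibres. The map $|\cdot|$ takes each connective to its classical counterpart. It does the same for quantifiers because it is surjective. The claims follow by structural induction.

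(2) Under $\mathcal I^\top$, a headed formula has value $F$ or $T$. This holds for the permitted atoms and for $\bot$. It is preserved by $\wedge$, $\vee$, quantifiers, and implication with an arbitrary antecedent. If $\mathcal I$ satisfies the formula, then (1) excludes $F$.

(3) By (1), every model lies over a classical model. Let $N$ be a classical model of the program. For $\mathcal J$ over $N$, let $\Phi(\mathcal J)(\mathsf p)\,\bar x$ be the maximum of $N(\mathsf p)^\bot\,\bar x$ and the values under $\mathcal J$ of all bodies of rules for $\mathsf p$, in states that assign $\bar x$ to the head variables. By (1), the other variables may be restricted to greatest elements of fibres.

The set where this maximum is $T$ is a union of open sets. Since $N$ is a classical model, $\Phi(\mathcal J)$ is an interpretation over $N$. Thus $\Phi$ is a monotonic operator on a complete lattice, and the models over $N$ are the $\mathcal J$ with $\Phi(\mathcal J)\preceq\mathcal J$. Transfinite iteration from $N^\bot$ gives the least one. The last claim follows because comparable interpretations lie in the same fibre. ∎

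## Appendix B. Proofs of Section 4

**Proof of Theorem 1.** The standard values belong to the semantic domains by Lemmas 1 and 2. They are total, since for $w\in\{F,T\}$ their results lie in $\{F,T\}$.

*They form a model.* Rules (V1) and (L1) and the rules for guards are immediate. In the other rules, a body different from $F$ forces a head different from $F$:

- In (V2), it gives $w\ne F$, $|\nu(\bar c)|=|\bar x|$ and $\nu(a)\,\nu(\bar c)=T$. Hence $\nu(a)\,\bar x\ne F$.
- In (L2), (L3) and (L∀), it gives $w\ne F$ and $|\nu(a)|=|x|$.

For $w=T$, such a head is $T$. It remains to consider $w=T^*$ and a body with value $T$.

- In (V2), we have $\nu(\bar c)\preceq\bar x$, so $\nu(a)\,\bar x=T$.
- In (L2), $\nu(a)$ is basic and least in the fibre of $x$.
- In (L3), we have $\nu(a')\preceq x$ and $x\,\nu(\bar c)=T$. Thus $H(\nu(a))\subseteq H(x)$, and $\nu(a)$ is basic.
- In (L∀), the same inclusion follows from the surjectivity of $\nu$.

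In each case the head is $T$.

*The model is least.* Let $\mathcal J$ be a model in the same fibre. Its guards are standard. We must show that it gives $T$ wherever the standard values do. For $w=T$, use (V1) and (L1). For $w=T^*$, use induction on $\pi$. The induction hypothesis implies that, under $\mathcal J$,

$$\mathsf{val}(T^*,\bar c)\succeq\nu(\bar c).\tag{$*$}$$

Let $\nu(a)$ be basic with $\nu(a)\preceq x$. We show that $\mathcal J(\mathsf{le}_\pi)\,T^*\,a\,x=T$. In the monotonic semantics, $(*)$ makes the body of (L∀) equal to $T$.

In the continuous semantics, use an inner induction on the number $r$ of generators of $H(\nu(a))$. For $r=0$, apply (L2). For $r>0$, let $a'$ name the element of the same fibre generated by the first $r-1$ tuples, and let $\bar c$ name the last tuple. The inner hypothesis and $(*)$ make the body of (L3) equal to $T$.

Finally, suppose that $\nu(a)\,\bar x=T$. By Lemma 2, there is $\bar c$ such that $\nu(\bar c)$ is basic, $\nu(\bar c)\preceq\bar x$ and $\nu(a)\,\nu(\bar c)=T$. By the outer hypothesis, the body of (V2) is $T$. Hence $\mathcal J(\mathsf{val}_\pi)\,T^*\,a\,\bar x=T$.

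Giving all other constants the constant value $F$ now produces an equilibrium model. ∎

## Appendix C. Proofs of Section 5

**Proof of Lemma 4.** Let $\mathcal J\preceq\mathcal K^+$. By Theorem 1, $\mathcal J$ satisfies the library and the rules for guards iff their constants have the standard values. Assume that they do.

For $e$ in the fibre of $\mathcal J(\mathsf p)$, we claim that $\mathcal J$ satisfies

$$\mathsf p\,\bar X\leftarrow\langle e\,\nu(\bar C)=T\rangle,\ \mathsf{le}(\mathsf p\,\bar X,\bar C,\bar X)$$

iff $e\preceq\mathcal J(\mathsf p)$. A body different from $F$ gives $|\nu(\bar c)|=|\bar x|$, hence $e\,\bar x\ne F$, and so a head different from $F$. A violation therefore requires head $T^*$ and body $T$. When the head is $T^*$, some $\bar c$ makes the body $T$ iff $e\,\bar k=T$ for some basic $\bar k\preceq\bar x$. By Lemma 2, this means $e\,\bar x=T$. The claim follows.

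In particular, the rules (U1) hold iff $\mathcal I\preceq\mathcal J|_\Sigma$. There are two cases.

*Case 1: $\mathcal J(\mathsf u)=T$.* Rules (U0) and (U3) hold. By the claim, the rules (U2) hold iff $\mathcal K\preceq\mathcal J|_\Sigma$. Thus $\mathcal K^+$ is a model, and it is the only one in this case.

*Case 2: $\mathcal J(\mathsf u)=T^*$.* Rule (U0) holds iff $\mathcal I\ne\mathcal K$. The rules (U2) hold, because their bodies are at most $T^*$ and are $F$ whenever their heads are. Since $\mathsf{val}(T^*,\bar c)=\nu(\bar c)$ ranges over all tuples, (U3) says that $\mathcal J(\mathsf p)\,\bar x\ne T$ whenever $\mathcal I(\mathsf p)\,\bar x=T^*$. This means $\mathcal J|_\Sigma\preceq\mathcal I$. So $\mathcal J$ is a model iff $\mathcal I\ne\mathcal K$ and $\mathcal J=\mathcal I^+$. ∎

**Proof of Theorem 2.** Clearly (1) implies (2).

Assume (2). The interpretation $\mathcal K^+$ is total. By Lemma 4, for every theory $\Gamma$ over $\Sigma$,

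$$\mathcal K^+\text{ is an equilibrium model of }\Gamma\cup\mathsf U\iff\mathcal K\models\Gamma\ \text{ and }\ (\mathcal I=\mathcal K\text{ or }\mathcal I\not\models\Gamma).\tag{$\dagger$}$$

Taking $\mathcal I=\mathcal K$ shows that $\Gamma_1$ and $\Gamma_2$ have the same total models. Taking $\mathcal I\prec\mathcal K$ then shows that they have the same models below each total model. Constants outside $\Sigma$ do not affect satisfaction, so (3) holds.

Assume (3), and let $\mathcal M$ be an equilibrium model of $\Gamma_1\cup\Delta$. It is an extendable model of $\Gamma_1$, so it satisfies $\Gamma_2$. A model $\mathcal J\prec\mathcal M$ of $\Gamma_2\cup\Delta$ would be an extendable model of $\Gamma_2$. It would then satisfy $\Gamma_1\cup\Delta$, contradicting minimality. By symmetry, (1) holds.

The assertion about headed theories is Lemma 3(2). For the size of $\mathsf U_\Sigma$, there are five displayed rules per type, three per constant, and (U0), each with two rules for its guard. All rules and types have polynomial length, and $|\mathcal A|$ is at most the total length of the types of $\Sigma$.

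For the order, every argument of a new constant has a type in $\mathcal A\cup\{\iota\}$, a name type of one of these, or type $o$. The last occurs only if $\mathcal A\ne\emptyset$. All these types have order smaller than that of $\Sigma$. The same size and order bounds apply to (L∀). ∎

**Proof of Proposition 1.** Both programs require $\mathsf w\ne F$. In addition, $\mathsf P_1$ requires $\mathsf q\,R\ge R\,\mathsf w$, and $\mathsf P_2$ requires $\mathsf q\,R\ge R\,T$. So every model of $\mathsf P_2$ satisfies $\mathsf P_1$, and the converse holds when $\mathsf w=T$. The interpretation with $\mathsf w=T^*$ and $\mathsf q\,R=R\,T^*$ satisfies only $\mathsf P_1$, as the identity relation $R$ shows. By Theorem 2, the programs are not strongly equivalent.

Let $\mathsf P$ be a program over $\{\mathsf w,\mathsf q\}$, and let $\mathcal J$ be a model of $\mathsf P_1\cup\mathsf P$ with $\mathcal J(\mathsf w)=T^*$. Obtain $\mathcal J'$ by setting $\mathcal J'(\mathsf q)\,R=\mathcal J(\mathsf q)\,R^\top$.

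In a state $s^\top$, an expression beginning with a variable denotes the greatest element of a fibre, and has the same value under $\mathcal J$ and $\mathcal J'$. Every expression of type $o\to o$ begins with a variable. Hence all atoms have the same value under $\mathcal J$ and $\mathcal J'$ in $s^\top$. For a rule $A\leftarrow B$ of $\mathsf P_1\cup\mathsf P$, it follows that

$$[\![B]\!]_s(\mathcal J')\le[\![B]\!]_{s^\top}(\mathcal J')=[\![B]\!]_{s^\top}(\mathcal J)\le[\![A]\!]_{s^\top}(\mathcal J)=[\![A]\!]_s(\mathcal J').$$

Also $\mathcal J'(\mathsf q)\,R\ge R^\top\,T^*\ge R\,T$. So $\mathcal J'$ is a model of $\mathsf P_2\cup\mathsf P$ in the same fibre, with $\mathsf w=T^*$.

Consequently, in each fibre containing a model, the two least models either both have $\mathsf w=T^*$, or both have $\mathsf w=T$ and coincide. By Lemma 3(3), the equilibrium models are the same. ∎

## Appendix D. Proofs of Section 6

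We compare the two semantics by a logical relation $\triangleright$, with monotonic elements on the left and continuous ones on the right. It is equality at $\iota$ and $o$. At other types, $f\triangleright g$ means that $f\,x\triangleright g\,y$ whenever $x\triangleright y$.

Simultaneous induction on types shows that related elements have the same classical image, and that $b^\bot\triangleright b^\bot$ and $b^\top\triangleright b^\top$. At order at most one, the domains coincide and $\triangleright$ is equality. Consequently, related elements of order two are the same function.

**Lemma 5.** *Over any classical model of a program, its least monotonic model $\mathcal L^m$ and its least continuous model $\mathcal L^c$ satisfy $\mathcal L^m\triangleright\mathcal L^c$.*

*Proof.* Related interpretations and states give related values to expressions, and hence equal values to bodies. In the definition of $\Phi$, variables outside the head range over the elements $b^\top$, which are related to their counterparts. So the two operators $\Phi$ preserve $\triangleright$. Pointwise suprema preserve it as well. The two iterations from $N^\bot$ are therefore related at every stage. ∎

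**Proof of Theorem 3.** The implication (M) ⇒ (S) is immediate.

*(S) ⇒ (C).* Let $\mathcal I$ be a continuous interpretation of $\Sigma$ and put $\mathcal K=\mathcal I^\top$. Form $\mathcal K^+$ in the continuous semantics, and put $N=|\mathcal K^+|$. We claim that, for a program $\mathsf Q$ over $\Sigma$, the program $\mathsf Q\cup\mathsf U_\Sigma$ has a monotonic equilibrium model over $N$ iff it has $\mathcal K^+$ as a continuous equilibrium model.

If $N$ is not a classical model, both statements are false. Otherwise $\mathcal K^+$ is a continuous model, and the least models satisfy $\mathcal L^m\triangleright\mathcal L^c\preceq\mathcal K^+$. If $\mathcal L^m$ is total, then $\mathcal L^c(\mathsf u)=\mathcal L^m(\mathsf u)=T$. Lemma 4 then gives $\mathcal L^c=\mathcal K^+$.

Conversely, suppose that $\mathcal L^c=\mathcal K^+$. For every constant $\mathsf a$ other than the $\mathsf{val}_\pi$ and $\mathsf{le}_\pi$, we have $\mathcal L^m(\mathsf a)\triangleright N(\mathsf a)^\top$. Evaluating at least elements of fibres and using monotonicity gives $\mathcal L^m(\mathsf a)=N(\mathsf a)^\top$. The constants $\mathsf{val}_\pi$ and $\mathsf{le}_\pi$ have result $F$ when $w=F$. By (V1) and (L1), their results lie in $\{F,T\}$ when $w=T$. So $\mathcal L^m$ is total, which proves the claim.

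Now assume (S), just for $\mathsf P=\mathsf U_\Sigma$. By the claim and $(\dagger)$, the two programs have the same continuous models of the form $\mathcal I^\top$, and the same continuous models below these. By Lemma 3(2), this gives (C).

*Part 1.* For finite $D$, the semantics coincide. At order one, they have the same interpretations of $\Sigma$, and all head variables are individuals. A rule need only be checked with its other variables at greatest elements. Such states correspond under $\triangleright$, so (M) ⇔ (C).

*Part 2.* Assume (C), and let $\mathsf P$ be any program. Then $\mathsf P_1\cup\mathsf P$ and $\mathsf P_2\cup\mathsf P$ have the same classical models, and the same least continuous model over each. By Lemma 5, their least monotonic models agree on $\Sigma$, because its order is at most two. Each of these least models therefore satisfies both programs, so they are equal. Lemma 3(3) gives (S). We have already seen that $\mathsf U_\Sigma$ suffices.

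*Part 3.* Example 2 satisfies (S), by Part 2, but not (M). Example 3 satisfies (C) but not (S). ∎

For Theorem 4, we work in the monotonic semantics with $D$ infinite. Let $\mathcal T$ be the set of all predicate subtypes of the types of $\Sigma$. An *environment* is a tuple $e=(e_\pi)_{\pi\in\mathcal T}$ with $e_\pi\in[\![\iota\to\pi]\!]$. Write $e[\pi,i/x]$ for the result of setting the entry $e_\pi(i)$ to $x$.

Let $\mathrm{Fin}_\iota$ consist of the constant functions from environments to $D$. For $\pi\in\mathcal T$, let the $\mathrm{Fin}_\pi$ be the least sets of functions from environments to $[\![\pi]\!]$ with the following properties.

- **(F1)** $\mathrm{Fin}_o$ contains every function that is constant on fibres.
- **(F2)** $\mathrm{Fin}_o$ is closed under binary $\le$-minima and under $\le$-maxima of non-empty families.
- **(F3)** If $\pi$ has argument types $\rho_j$, $i\in D$ and $t_j\in\mathrm{Fin}_{\rho_j}$, then $e\mapsto e_\pi(i)\,t_1(e)\cdots t_n(e)$ is in $\mathrm{Fin}_o$.
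- **(F4)** If $\rho\ne\iota$, $i\in D$ and $t\in\mathrm{Fin}_\pi$, then $e\mapsto\lambda x.\,t(e[\rho,i/x])$ is in $\mathrm{Fin}_{\rho\to\pi}$.
- **(F5)** If $t_d\in\mathrm{Fin}_\pi$ for all $d\in D$, then $e\mapsto\lambda d.\,t_d(e)$ is in $\mathrm{Fin}_{\iota\to\pi}$.

In (F4) and (F5), the function type must lie in $\mathcal T$. All these functions are monotonic. Choose distinct individuals $i_{\mathsf p}$ for $\mathsf p\in\Sigma$, and put $\mathcal I_e(\mathsf p)=e_\pi(i_{\mathsf p})$ when $\mathsf p:\pi$.

The next lemma adapts the logical-relations approach to normal forms (Berger and Schwichtenberg 1991; Jung and Tiuryn 1993).

**Lemma 6.** *Let $N$ be a classical model of a program $\mathsf P$ of any order. There are functions $t_{\mathsf p}\in\mathrm{Fin}_\pi$, one for each $\mathsf p:\pi$ in $\Sigma$, that depend only on $\mathcal I_e$ and have the following property. If $\mathcal I_e$ lies over $N|_\Sigma$, then it extends to a model of $\mathsf P$ over $N$ iff $t_{\mathsf p}(e)\preceq\mathcal I_e(\mathsf p)$ for all $\mathsf p\in\Sigma$.*

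*Proof.* For every type $\rho$, we define a set $G_\rho$ of monotonic functions from environments to $[\![\rho]\!]$, each depending on finitely many entries. The set $G_\iota$ contains all such functions, and $G_o$ contains those in $\mathrm{Fin}_o$. Such a function $f$ is in $G_{\rho\to\pi}$ iff $e\mapsto f(e)\,g(e)$ is in $G_\pi$ for every $g\in G_\rho$.

For $\pi\in\mathcal T$, we prove by induction that (i) $e\mapsto e_\pi(i)$ is in $G_\pi$, and (ii) $G_\pi\subseteq\mathrm{Fin}_\pi$.

For (i), apply the entry to arguments from $G$. Arguments of predicate type lie in $\mathrm{Fin}$ by induction. Arguments of type $\iota$ are constant on fibres, so (F1) and (F2) allow a case distinction on their values. Each case is an instance of (F3).

Claim (ii) is trivial at $o$. At $\iota\to\pi$, apply the function to constants and use (F5). For $f\in G_{\rho\to\pi}$ with $\rho\ne\iota$, choose $i$ such that $f$ does not depend on $e_\rho(i)$. This is possible because $D$ is infinite. By induction, $t(e)=f(e)\,e_\rho(i)$ defines a member of $\mathrm{Fin}_\pi$. Applying (F4) to $t$ gives $f$.

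Now let $\mathcal J_0(e)$ be $N^\bot$, with its part on $\Sigma$ replaced by $\mathcal I_e$ if $\mathcal I_e$ lies over $N|_\Sigma$. Put $\mathcal J_{\alpha+1}(e)=\mathcal J_\alpha(e)\sqcup\Phi(\mathcal J_\alpha(e))$, where $\Phi$ is the operator of $\mathsf P$, and take suprema at limits. Each map $e\mapsto\mathcal J_\alpha(e)(\mathsf a)$ is monotonic and depends only on $\mathcal I_e$. We show that it belongs to $G$ by applying it to arguments from $G$.

The constant functions $b^\bot$ and $b^\top$ are in $G$ by (F1). The case $\alpha=0$ follows from this, (i), (F1) and (F2). At a later stage, the result is a maximum of values from earlier stages and values of rule bodies. In these bodies, the head variables receive the given arguments and the other variables receive constants $b^\top$. The sets $G$ are closed under application, function symbols and equality, so positive literals lie in $G_o$. Negative literals lie in $G_o$ by (F1). Then (F2) completes the induction.

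The iteration eventually stabilizes for all $e$, at the least model of $\mathsf P$ over $N$ above $\mathcal J_0(e)$. Take $t_{\mathsf p}(e)$ to be its value at $\mathsf p$, and apply (ii). ∎

**Proof of Theorem 4.** Let $k$ be the order of $\Sigma$. Put $\tau_0=\iota$, $\tau_{j+1}=\tau_j\to o$ and $\tau=\tau_{k+1}$. There are at most $\beth_k(|D|)$ environments, and at most that many elements in each $[\![\pi]\!]$ with $\pi\in\mathcal T$. Since $|B_\tau|=\beth_{k+1}(|D|)$, we can choose surjections $\nu:B_\tau\to\mathrm{Fin}_\pi$. Individuals name the members of $\mathrm{Fin}_\iota$.

Let $\bar E$ be a list of variables for an environment. For $\pi\in\mathcal T$, introduce constants $\mathsf{upd}_\pi$ and $\mathsf{ev}_\pi$, and read $\mathsf{ev}_\iota\,W\,C\,\bar E$ as $C$. Write $\bar E[\rho,Y/X]$ for $\bar E$ with $E_\rho$ replaced by $\mathsf{upd}_\rho\,E_\rho\,Y\,X$. Take the following rules at all applicable types, with $\rho\ne\iota$.

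$$
\begin{array}{ll}
&\mathsf{upd}_\pi\,E\,Y\,X\,Z\,\bar X\leftarrow Y\approx Z,\ X\,\bar X\\
&\mathsf{upd}_\pi\,E\,Y\,X\,Z\,\bar X\leftarrow{\sim}(Y\approx Z),\ E\,Z\,\bar X\\
(\mathrm E0)&\mathsf{ev}_\pi W C\bar E\bar X\leftarrow\langle\nu(C)(\bar E)\bar X\ne F\rangle,\ W\\
(\mathrm E1)&\mathsf{ev}_oWC\bar E\leftarrow\langle W\ne F,\ \nu(C)\text{ is constant on fibres},\ \nu(C)(\bar E)=T\rangle\\
(\mathrm E2)&\mathsf{ev}_oWC\bar E\leftarrow\langle\min(\nu(C'),\nu(C''))\le\nu(C)\rangle,\ \mathsf{ev}_oWC'\bar E,\ \mathsf{ev}_oWC''\bar E\\
(\mathrm E3)&\mathsf{ev}_oWC\bar E\leftarrow\langle W\ne F,\ \nu(C)\text{ arises by (F3) from }\pi,Y,\nu(\bar C)\rangle,\\
&\qquad\qquad\qquad E_\pi\,Y\,(\mathsf{ev}_{\rho_1}WC_1\bar E)\cdots(\mathsf{ev}_{\rho_n}WC_n\bar E)\\
(\mathrm E4)&\mathsf{ev}_{\rho\to\pi}WC\bar EX\bar X\leftarrow\langle\nu(C)\text{ arises by (F4) from }Y,\nu(C')\rangle,\ \mathsf{ev}_\pi WC'\,\bar E[\rho,Y/X]\,\bar X\\
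(\mathrm E5)&\mathsf{ev}_{\iota\to\pi}WC\bar EX\bar X\leftarrow\langle\nu(C)(e)\,X=\nu(C')(e)\text{ for all }e\rangle,\ \mathsf{ev}_\pi WC'\bar E\bar X
\end{array}
$$

The standard value of $\mathsf{upd}_\pi$ is the update operation. The standard value of $\mathsf{ev}_\pi\,w\,a\,e$ is $\lambda\bar x.F$, $\nu(a)(e)$ or $\nu(a)(e)^\top$, for $w=F$, $T^*$ or $T$ respectively.

These values are total, and they satisfy the rules. Indeed, (E0) and the update rules are immediate. For (E1)–(E5), the case $w=T^*$ is the condition in the guard, and the case $w=T$ follows from its classical image. If $w=F$, the bodies are $F$.

The standard values also form the least model in their fibre. This is immediate for $\mathsf{upd}$, and (E0) covers $w=T$. For $w=T^*$, we show by induction on the generation of $t\in\mathrm{Fin}$ that every model in this fibre has $\mathsf{ev}\,T^*\,a\,e\succeq t(e)$, for all names $a$ of $t$ and all $e$. For each $j$, clause (F$j$) is handled by rule (E$j$) and monotonicity. For a maximum with value $T$, use (E2) with $C'=C''$ naming a member of the family that attains it.

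To complete $\mathsf U'_\Sigma$, add for each $\mathsf p:\pi$ in $\Sigma$ the rule

$$(\mathrm E6)\quad\mathsf p\,\bar X\leftarrow\langle\nu(C)=t_{\mathsf p},\ Y_{\mathsf q}=i_{\mathsf q}\text{ for all }\mathsf q\in\Sigma\rangle,\ \mathsf{ev}_\pi\,(\mathsf p\,\bar X)\,C\,\bar E^*\,\bar X.$$

Here $\bar E^*$ is obtained from $\bar E$ by successive updates that store each $\mathsf q\in\Sigma$ at index $Y_{\mathsf q}$. As before, the program does not depend on the conditions in its guards.

Clearly (S) implies equivalence in this context. Conversely, suppose that $\mathcal M$ is an equilibrium model of $\mathsf P_1\cup\mathsf P$ but not of $\mathsf P_2\cup\mathsf P$. Put $N=|\mathcal M|$ and take the $t_{\mathsf p}$ from Lemma 6. Let $N'$ agree with $N$ on $\Sigma$, be the classical image of the standard values on the new constants, and be constantly false elsewhere.

Any model of $\mathsf P_j\cup\mathsf U'_\Sigma$ over $N'$ remains a model when the new constants are lowered to their standard values. With these values, (E6) can fail only when its head is $T^*$. Its body then takes the value $t_{\mathsf p}(e)\,\bar x$ whenever the guard holds, where $e$ stores the current interpretation of $\Sigma$. So (E6) says exactly that $t_{\mathsf p}(e)\preceq\mathcal I_e(\mathsf p)$.

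By Lemma 6, for $j=1,2$, the models of $\mathsf P_j\cup\mathsf U'_\Sigma$ over $N'$ and the models of $\mathsf P_j\cup\mathsf P$ over $N$ have the same restrictions to $\Sigma$. Thus $\mathcal M|_\Sigma$, extended by the standard values and by $F$ elsewhere, is an equilibrium model of $\mathsf P_1\cup\mathsf U'_\Sigma$.

If it were also an equilibrium model of $\mathsf P_2\cup\mathsf U'_\Sigma$, the least model of $\mathsf P_2\cup\mathsf P$ over $N$ would exist and agree with $\mathcal M$ on $\Sigma$. That model and $\mathcal M$ would each satisfy $\mathsf P_1\cup\mathsf P_2\cup\mathsf P$, so they would be equal. Then $\mathcal M$ would be an equilibrium model of $\mathsf P_2\cup\mathsf P$, a contradiction. ∎
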